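\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\title[Lagrangian self-shrinkers with symmetry]{Lagrangian self-shrinkers in $\C^n$ with a symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Lagrangian self-shrinker in $\C^n$ is a product as soon as it has one symmetry which is neither holomorphic nor antiholomorphic. In $\C^2$ this property characterizes the products of Abresch-Langer curves. A complete Lagrangian self-shrinker splits off a curve if a small piece of it is symmetric with respect to a hyperplane, or meets a hyperplane orthogonally. We also treat holomorphic symmetries. A closed embedded Lagrangian self-shrinker in $\C^2$ is the Clifford torus if its symmetry group is infinite, or if it is orientable and symmetric with respect to two orthogonal complex lines, one of which meets it.
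\end{abstract}

\maketitle

\section{Introduction}
An immersion $F:M^n\to\R^{N}$ is a \emph{self-shrinker} if its mean curvature vector, the trace of the second fundamental form, satisfies
\begin{equation}\label{SS}
\vec H=-F^\perp .
\end{equation}
Self-shrinkers move by homotheties under the mean curvature flow and model its Type I singularities. They are also the critical points of the Gaussian area $\int e^{-|F|^2/2}$. We are concerned with those that are Lagrangian in $\C^n$.

For $n=1$ the closed solutions are the Abresch-Langer curves \cite{AL}, among which only the unit circle is embedded. For $n=2$ one has products of these curves, the tori of Anciaux \cite{An}, the surfaces of Lee and Wang \cite{LW}, and the recent circle-invariant tori of Chen \cite{Ch}. The only closed embedded example known in $\C^2$ is the \emph{Clifford torus}, by which we mean any unitary image of $S^1(1)\times S^1(1)$. This leads to the following question, which is stated in \cite{Lee}.

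\begin{Question}\label{Q}
Must a closed embedded Lagrangian self-shrinker in $\C^2$ be the Clifford torus?
\end{Question}

The corresponding problems for minimal tori in $S^3$ and minimal Lagrangian tori in $\mathbb{CP}^2$ were solved by Brendle \cite{Br} and by Luo, Ma and Yin \cite{LMY}. For self-shrinkers, the Clifford torus has been characterized by Hamiltonian stationarity and embeddedness \cite{CL1}, by curvature conditions \cite{CL2,LiW}, and by having least area among closed oriented Lagrangian examples \cite{LY}.

The work closest to ours is that of J.~Lee \cite{Lee}, which was motivated by a theorem of Ros \cite{Ros} on minimal tori with four hyperplanes of symmetry. Lee proved that a closed Lagrangian self-shrinker in $\C^2$ which is symmetric with respect to a hyperplane is a product of Abresch-Langer curves, and hence is the Clifford torus when embedded. We extend his theorem to all dimensions and to arbitrary isometries.

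All manifolds below are connected and without boundary. A \emph{symmetry} of $F:M\to\C^n$ is an isometry of $\R^{2n}$ that maps $F(M)$ onto itself. Our first result does not require (\ref{SS}).

\begin{thm}\label{A}
Let $F:M^n\to\C^n$ be a closed Lagrangian immersion. There are an orthogonal decomposition $\C^n=V_1\oplus\dots\oplus V_k$ into complex subspaces and closed immersed Lagrangian submanifolds $L_j\subset V_j$ such that
\[
F(M)=L_1\times\dots\times L_k,
\]
and such that the linear part of every symmetry permutes the $V_j$ and is complex linear or antilinear on each of them. If $F$ is a self-shrinker, or is embedded, then so is each $L_j$.
\end{thm}

\begin{cor}\label{B}
A closed Lagrangian self-shrinker in $\C^n$ with a symmetry that is neither holomorphic nor antiholomorphic is a product of self-shrinkers of lower dimension. In $\C^2$, such a symmetry exists if and only if the surface is a product of two Abresch-Langer curves. In particular, only these products admit a symmetry reversing the orientation of $\R^4$.
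\end{cor}

In the case of a hyperplane, compactness can be dropped and a local hypothesis is enough.

\begin{thm}\label{C}
Let $F:M^n\to\C^n$, $n\ge2$, be a complete Lagrangian self-shrinker, and let $P$ be an affine hyperplane with unit normal $\nu$. Assume one of the following:
\begin{enumerate}
\item[(a)] the reflection in $P$ maps $F(U)$ into $F(M)$ for some nonempty open $U\subset M$;
\item[(b)] there is a piece of hypersurface $S\subset M$ with $F(S)\subset P$ along which $\nu$ is tangent to $F$.
\end{enumerate}
Then $F(M)=\Gamma\times L$, where $\Gamma\subset\C\nu$ and $L\subset(\C\nu)^\perp$ are complete Lagrangian self-shrinkers. If $M$ is closed, then $\Gamma$ is an Abresch-Langer curve.

If $M$ is closed and the normals of such hyperplanes span a complex subspace of dimension at least $n-1$, then $F(M)$ is a product of $n$ Abresch-Langer curves. If it is also embedded, it is a unitary image of $S^1(1)^n$.
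\end{thm}

Corollary \ref{B} cannot be extended to the remaining symmetries. Indeed, for distinct coprime $p,q>0$ the Lee-Wang surface
\[
\Big\{\Big(\sqrt{\tfrac{p+q}{p}}\,e^{ipt}\cos s,\ \sqrt{\tfrac{p+q}{q}}\,e^{iqt}\sin s\Big)\Big\}
\]
is not a product. Yet it is invariant under complex conjugation, under a circle in $U(2)$, and under the reflections in both coordinate axes. For embedded surfaces, however, holomorphic symmetries also give rigidity.

\begin{thm}\label{D}
Let $\Sigma\subset\C^2$ be a closed embedded Lagrangian self-shrinker. Each of the following conditions implies that $\Sigma$ is the Clifford torus:
\begin{enumerate}
\item[(i)] some symmetry of $\Sigma$ is neither holomorphic nor antiholomorphic;
\item[(ii)] $\Sigma$ has infinitely many symmetries;
\item[(iii)] $\Sigma$ is orientable and symmetric with respect to two orthogonal complex lines, at least one of which meets $\Sigma$.
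\end{enumerate}
\end{thm}

Part (ii) covers every circle action and every invariant surface, orientable or not. Non-embeddedness was known for the particular families in \cite{AL,An,LW,Ch}; see \cite{CL1,CL2}. Anciaux's embedded $SO(n)$-invariant examples show that (ii) has no analogue for $n\geq3$.

We do not settle Question \ref{Q}. What Theorem \ref{D} shows is that a counterexample would have a finite symmetry group, consisting of unitary and antiunitary maps and subject to the restriction (iii).

Lee's proof finds first integrals, deduces flatness, and then applies \cite{LiW}. We use instead that a symmetry produces a second complex structure for which $F$ is Lagrangian. For surfaces in $\R^4$ it is a familiar consequence of the splitting of the Gauss map that this leads to products or to holomorphic curves. Part (ii) of Theorem \ref{D} combines the reduction of Hsiang and Lawson \cite{HL} with a comparison of periods. Part (iii) comes from a Liouville property of the argument of $z_1\bar z_2$. Its proof uses the fibration of a torus by its Lagrangian angle, which is also the setting of Lee and Yeon \cite{LY}.

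Section 2 collects the facts we need. The product decomposition is established in Section 3. Sections 4 and 5 deal with circle actions and complex reflections, respectively, and Section 6 assembles the proofs of the theorems.

\section{Preliminaries}
Write $z_j=x_j+iy_j$, let $J$ be multiplication by $i$, and let $\langle\ ,\ \rangle$ be the Euclidean inner product. An immersion $F:M^n\to\C^n$ is Lagrangian for an orthogonal complex structure $J'$ if $J'$ maps its tangent spaces to its normal spaces. When no structure is named, we mean $J$.

The Lagrangian angle $\theta$ is given by $F^*(dz_1\wedge\dots\wedge dz_n)=e^{i\theta}d\mathrm{vol}$ for a local orientation, and $\vec H=J\nabla\theta$. Thus (\ref{SS}) is equivalent to
\begin{equation}\label{angle}
d\theta=\langle JF,dF\rangle .
\end{equation}
Put $\cL=\Delta-\langle F,\nabla\,\cdot\,\rangle=e^{|F|^2/2}\operatorname{div}(e^{-|F|^2/2}\nabla\,\cdot\,)$. For a Hermitian matrix $A$ put $Q_A=\langle AF,F\rangle$. On a Lagrangian self-shrinker,
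\begin{equation}\label{eigen}
\cL F=-F,\qquad \cL\theta=0,\qquad \cL Q_A=2\operatorname{tr}A-2Q_A .
\end{equation}
The first identity is (\ref{SS}), and the second is the divergence of (\ref{angle}). The third follows from the first, because an orthonormal tangent basis is a unitary basis of $\C^n$. Since $dQ_A(Y)=2\langle JAF,JY\rangle$, we also have
\begin{equation}\label{moment}
JAF\text{ is everywhere tangent}\iff Q_A\text{ is constant}\iff Q_A\equiv\operatorname{tr}A .
\end{equation}

A self-shrinker is locally a graph $u$ satisfying the elliptic system $g^{ij}u_{ij}=x\cdot Du-u$, so it is real analytic \cite{Mo}. Along a hypersurface, $u$ and $Du$ determine all higher derivatives through this system. This gives the following standard uniqueness statement.

\begin{lem}\label{Cauchy}
If two $n$-dimensional self-shrinkers contain a common $(n-1)$-dimensional submanifold and have the same tangent spaces along it, then they coincide near it.
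\end{lem}

A nonzero constant vector $v$ cannot be everywhere tangent to a closed submanifold, as one sees at a maximum of $\langle v,F\rangle$. Two consequences will be used. First, a closed Lagrangian submanifold lies in no hyperplane, since $J\nu$ would be tangent. Second, a symmetry $x\mapsto Rx+v$ of a closed embedded self-shrinker is linear, since comparing (\ref{SS}) at $x$ and at $Rx+v$ gives $v^\perp\equiv0$.

We quote two results from the literature.

\begin{lem}[{\cite[Theorem A and Section 3]{AL}; see also \cite{Ha}}]\label{period}
Let $\gamma$ be a complete self-shrinking plane curve, closed or not, other than a line or the unit circle. Then $|\gamma|$ is periodic, and the polar angle swept out during one minimal period lies strictly between $\pi$ and $\sqrt2\pi$.
\end{lem}

\begin{prop}[\cite{Vi,Po}]\label{Maslov}
An embedded Lagrangian torus in $\C^2$ carries a loop of Maslov index two, that is, a loop on which $\theta$ has degree one.
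\end{prop}

\section{Product Decomposition}
We begin by converting a symmetry into a second Lagrangian condition.

\begin{lem}\label{second}
Let $F:M\to\C^n$ be Lagrangian for $J'$, and let $\phi$ be an isometry with linear part $R$. If $\phi(F(U))\subset F(M)$ for an open set $U$, then $F|_U$ is Lagrangian for $R^{-1}J'R$.
\end{lem}

\begin{proof}
Cover $M$ by countably many compact discs $D_i$, each with a neighborhood on which $F$ is an embedding. By Baire's theorem, every nonempty open subset of $U$ contains a nonempty open set which $\phi\circ F$ maps into a single $F(D_i)$. There the tangent spaces of $\phi\circ F$ are tangent spaces of $F$. So $\phi\circ F$ is Lagrangian for $J'$ on a dense subset of $U$, and therefore on $U$.
\end{proof}

\begin{lem}\label{commute}
If a closed immersion $F:M^n\to\R^{2n}$ is Lagrangian for two orthogonal complex structures $J_1$ and $J_2$, then $J_1J_2=J_2J_1$.
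\end{lem}

\begin{proof}
The matrix $B=J_1J_2-J_2J_1$ is skew-symmetric and anticommutes with $J_1$. It preserves every tangent space $T$ and every normal space. Suppose $B\ne0$, and let $W$ be an eigenspace of $B^2$ with eigenvalue $-b^2<0$.

The eigenspaces of $B^2$ are $J_1$-complex, and $T$ is the sum of its intersections with them. Each intersection is isotropic, so it has at most half the dimension of the eigenspace. As $\dim T=n$, it has exactly half. In particular $T\cap W\neq0$ at every point.

Since $B$ is constant, the second fundamental form satisfies $h(X,BY)=Bh(X,Y)$. For a unit vector $X\in T\cap W$, the vector $Y=BX/b$ is a unit tangent vector, and
\[
h(Y,Y)=b^{-2}B^2h(X,X)=b^{-2}h(X,B^2X)=-h(X,X).
\]
Hence $f=|F|^2/2$ satisfies
\[
\nabla^2f(X,X)+\nabla^2f(Y,Y)=2+\langle F,h(X,X)+h(Y,Y)\rangle=2 .
\]
This is impossible at a maximum point of $f$.
\end{proof}

\begin{lem}\label{split}
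Let $F:M\to\C^n$ be a complete Lagrangian immersion, and let $\C^n=V_1\oplus\dots\oplus V_k$ be an orthogonal decomposition into complex subspaces. Suppose that every tangent space is the sum of its intersections with the $V_j$. Then $F(M)=L_1\times\dots\times L_k$ for complete immersed Lagrangian submanifolds $L_j\subset V_j$. If $F$ is a self-shrinker, is closed, or is closed and embedded, then so is each $L_j$.
\end{lem}

\begin{proof}
Let $\pi_j$ be the orthogonal projection onto $V_j$. As in the previous proof, $E_j=TM\cap V_j$ has constant rank $\dim_\C V_j$. Since $\pi_j$ is constant and commutes with the tangential projection, $E_j$ is parallel.

By de Rham's theorem, the universal cover of $M$ is a Riemannian product $\widetilde M_1\times\dots\times\widetilde M_k$ tangent to the $E_j$. The map $\pi_jF$ has zero derivative along $E_l$ for $l\neq j$. So the lift of $F$ is a product of complete Lagrangian immersions $F_j:\widetilde M_j\to V_j$, and (\ref{SS}) splits into the same equation for each $F_j$.

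The image $L_j$ of $F_j$ equals $\pi_jF(M_j)$, where $M_j\subset M$ is any leaf of $E_j$. The map $F-\pi_jF$ has constant rank, with kernel $E_j$, so $M_j$ is a component of one of its fibers. Thus $M_j$ is closed when $M$ is, and $\pi_jF$ is injective on $M_j$ when $F$ is injective.
\end{proof}

\section{Circle Symmetry}
The aim of this section is the following result.

\begin{prop}\label{circle}
A closed embedded Lagrangian self-shrinker $\Sigma\subset\C^2$ which is invariant under a circle subgroup of $U(2)$ is the Clifford torus.
\end{prop}

After a unitary change of coordinates, the circle acts by $(e^{ipt}z_1,e^{iqt}z_2)$ with coprime integers $p\geq|q|$. By (\ref{moment}), $\Sigma$ lies in the quadric $p|z_1|^2+q|z_2|^2=p+q$. On the part of this quadric where $z_1z_2\ne0$, write
\[
z_1=r_1e^{i\alpha},\quad z_2=r_2e^{i\beta},\quad r_1^2=1+qy,\quad r_2^2=1-py,\quad \varphi=q\alpha-p\beta .
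\]
The action on this part is free, and the orbit space is the cylinder $I\times\R/2\pi\mathbb Z$ with coordinates $(y,\varphi)$. Here $I=(-1/q,1/p)$ if $q>0$, and $I=(-\infty,1/p)$ if $q\le0$. Define
\[
\psi(x)=x-\log(1+x),\qquad V(y)=\psi(qy)+\psi(-py),\qquad g(y)=\frac{q^2}{r_1^2}+\frac{p^2}{r_2^2}.
\]
Then $V(0)=0$, $V'=yg$, and $V\to\infty$ at both ends of $I$. For $v>0$ let $y_-(v)<0<y_+(v)$ be the two solutions of $V=v$. Finally, set $\Sigma^\circ=\Sigma\cap\{z_1z_2\ne0\}$. This set is dense in $\Sigma$, since a Lagrangian surface contains no open subset of a complex line.

\begin{lem}\label{reduce}
Each component of $\Sigma^\circ/S^1$ is a geodesic of the metric
\begin{equation}\label{metric}
e^{-V}\Big(\frac{g^2}{4}\,dy^2+d\varphi^2\Big).
\end{equation}
It is a full meridian $\{\varphi=\mathrm{const}\}$, or the circle $\{y=0\}$, or a curve along which $\varphi$ is strictly monotone and $y$ is a periodic function of $\varphi$. In the last case the minimal period is, for some $c>0$,
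\begin{equation}\label{T}
T_{p,q}(c)=\int_0^c\frac{w_{p,q}(v)\,dv}{\sqrt{e^{c-v}-1}},\qquad w_{p,q}=\frac1{y_+}+\frac1{|y_-|}.
\end{equation}
In the last two cases $\Sigma^\circ=\Sigma$.
\end{lem}

\begin{proof}
The quotient metric on the cylinder is $\frac g4dy^2+\frac1gd\varphi^2$. An orbit has length $2\pi r_1r_2\sqrt g$, and $r_1^2r_2^2e^{-|z|^2}=e^{-2-V}$. So the Gaussian area of the surface lying over a curve is a constant multiple of the length of that curve in (\ref{metric}). This proves the first assertion.

In an arc-length parametrization, $e^{-V}\varphi'$ is constant. If the constant is zero, the component lies in a meridian. Being a closed subset of the cylinder and a curve without boundary, it is the whole meridian.

Otherwise write the square of the constant as $e^{-c}$. Then
\[
\Big(\frac g2\frac{dy}{d\varphi}\Big)^2=e^{c-V}-1 .
\]
Thus $V\le c$. The component is therefore compact, and its preimage is open and closed in $\Sigma$. If $c=0$, then $y\equiv0$. If $c>0$, then $V'\neq0$ at $y_\pm(c)$, so the geodesic oscillates between these values with period
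\[
\int_{y_-(c)}^{y_+(c)}\frac{g\,dy}{\sqrt{e^{c-V}-1}} .
\]
The substitution $v=V(y)$, for which $g\,dy=dv/y$, gives (\ref{T}).
\end{proof}

\begin{lem}\label{compare}
If $(p,q)\neq(1,1)$ and $c>0$, then $2\pi/T_{p,q}(c)$ is not an integer.
\end{lem}

\begin{proof}
For $(p,q)=(1,0)$, the metric (\ref{metric}) is a constant multiple of $e^{-|z_2|^2}|dz_2|^2$. Its geodesics are the self-shrinking plane curves, and $-\varphi$ is the polar angle. By Lemma \ref{period},
\[
\pi<T_{1,0}(c)<\sqrt2\pi\qquad\text{for all }c>0 .
\]

In general $\psi\ge0$ gives $V_{p,q}(y)\geq V_{1,0}(py)$. Hence $w_{p,q}\geq p\,w_{1,0}$, and
\[
T_{p,q}(c)\geq p\,T_{1,0}(c)>p\pi .
\]
This settles all cases with $p\ge2$.

It remains to bound $T_{1,-1}$ from above. Here $V_{1,-1}=2V_{1,0}$, so $w_{1,-1}(v)=w_{1,0}(v/2)$. Using $e^{2s}-1>2(e^s-1)$ for $s>0$, we get
\[
T_{1,-1}(c)=2\int_0^{c/2}\frac{w_{1,0}(v)\,dv}{\sqrt{e^{2(c/2-v)}-1}}<\sqrt2\,T_{1,0}(c/2)<2\pi .
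\]
So $T_{1,0}$ and $T_{1,-1}$ both take values in $(\pi,2\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
If $(p,q)=(1,1)$, then (\ref{metric}) equals $\frac{dy^2}{1-y^2}+(1-y^2)d\varphi^2$. This is the round metric on the base of the Hopf fibration of $S^3(\sqrt2)$. Hence $\Sigma$ is the preimage of a great circle, which is a Clifford torus. From now on $(p,q)\ne(1,1)$.

Suppose that some component of $\Sigma^\circ/S^1$ is not a meridian. By Lemma \ref{reduce}, $\Sigma/S^1$ is then a simple closed curve in the cylinder along which $\varphi$ is strictly monotone. Such a curve winds exactly once, so $y$ is a $2\pi$-periodic function of $\varphi$. Lemma \ref{compare} forces $y\equiv0$, and $\Sigma$ is the Clifford torus.

It remains to exclude the case in which all components are meridians. Since $\Sigma$ is bounded, so is $I$. Thus $p>q\geq1$, and $\Sigma$ contains the circles in which the quadric meets the two axes.

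Let $x\in\Sigma\cap\{z_2=0\}$. The Lagrangian plane $T_x\Sigma$ is the sum of the tangent line of the orbit and a real line $\ell\subset\{0\}\times\C$. The group element $t=2\pi/p$ fixes $x$, so the rotation by $2\pi q/p$ preserves $\ell$. Hence $p$ divides $2q$, that is, $(p,q)=(2,1)$.

In the same way, at a point of $\Sigma\cap\{z_1=0\}$ the tangent plane contains a real line in $\C\times\{0\}$. Along a curve in $\Sigma$ tangent to this line, $\varphi=\alpha-2\beta$ jumps by $\pi$ as the curve crosses the axis. So $\Sigma$ contains the surfaces over two meridians $\varphi=\varphi_0$ and $\varphi=\varphi_0+\pi$. Keeping $\alpha$ fixed and letting $r_2\to0$, we obtain two curves in $\Sigma$ that end at $x$. Their tangent directions there are of the form $(0,e^{i\beta})$, with values of $\beta$ differing by $\pi/2$. These cannot both lie in $\ell$.
\end{proof}

\section{Complex Reflections}
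In this section $\Sigma\subset\C^2$ is a closed orientable embedded Lagrangian self-shrinker. Its normal bundle is isomorphic to its tangent bundle and has Euler number zero, so $\Sigma$ is a torus.

\begin{lem}\label{fibration}
The map $\theta:\Sigma\to\R/2\pi\mathbb Z$ is a submersion with connected fibers, and $0\notin\Sigma$.
\end{lem}

\begin{proof}
The function $\theta$ is analytic, and it is nonconstant because $\Sigma$ is not minimal. Since $\cL\theta=0$, at a critical point the first nonconstant Taylor term of $\theta$ is a harmonic polynomial of some degree $d\geq2$. The critical point is therefore isolated, with index $1-d<0$. By the Poincar\'e-Hopf theorem there are no critical points, and (\ref{angle}) shows that $0\notin\Sigma$. Proposition \ref{Maslov} says that the fibration $\theta$ is surjective on fundamental groups, so its fibers are connected.
\end{proof}

\begin{lem}\label{Liouville}
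Let $u:\Sigma\to\C$ satisfy $\cL u=-\kappa u$ with $\kappa\in\R$, and let $\Omega$ be a component of $\{u\ne0\}$. Suppose that $\Omega$ is an annulus bounded by smooth closed curves along which $du\neq0$. If $u$ has winding number zero along the core of $\Omega$, then $\arg u$ is constant on $\Omega$.
\end{lem}

\begin{proof}
Cutting $\Sigma$ along the boundary curves turns $\Omega$ into a compact annulus $\overline\Omega$. Near its boundary, $u$ is the distance to the boundary times a smooth nonvanishing function. Hence $\xi=\arg u$ is a smooth real-valued function on $\overline\Omega$. Moreover,
\[
\operatorname{div}\big(e^{-|F|^2/2}|u|^2\nabla\xi\big)=e^{-|F|^2/2}\operatorname{Im}(\bar u\,\cL u)=0 .
\]
Multiply by $\xi$ and integrate by parts. The boundary term vanishes together with $u$, which leaves $\int_\Omega e^{-|F|^2/2}|u|^2|\nabla\xi|^2=0$.
\end{proof}

\begin{lem}\label{mirror}
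Suppose that $\Sigma$ is invariant under $\sigma(z_1,z_2)=(z_1,-z_2)$ and that $Z=\Sigma\cap\{z_2=0\}$ is nonempty. Then $Z$ is a single noncontractible closed integral curve of $\nabla\theta$, and $dz_2\neq0$ along $Z$. On nearby parallel curves, oriented like $Z$, both $z_1$ and $z_2$ have winding number one.
\end{lem}

\begin{proof}
Since $\Sigma$ is embedded, $\sigma$ restricts to an isometry of $\Sigma$ with fixed set $Z$. At a point of $Z$ the tangent plane is Lagrangian and $\sigma$-invariant. It is therefore the sum of a real line in $\C\times\{0\}$ and a real line in $\{0\}\times\C$. Consequently $Z$ is a union of disjoint simple closed curves, $dz_2\ne0$ along $Z$, and $\sigma$ reverses the orientation of $\Sigma$.

By (\ref{angle}), $\sigma$ preserves $\nabla\theta$, so $\nabla\theta$ is tangent to $Z$. As $\sigma$ has fixed points, $\theta\circ\sigma=\theta$. Thus $\sigma$ acts on each fiber of $\theta$, which is a circle by Lemma \ref{fibration}, as an orientation-reversing involution. It has exactly two fixed points there. Hence, with $Z$ oriented by $\nabla\theta$, the map $\theta|_Z$ is an orientation-preserving covering of degree two. In particular, the components of $Z$ are noncontractible.

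Let $\Gamma$ be a component of $Z$. Along it choose the positive orthonormal frame
\[
\nabla\theta/|\nabla\theta|=(\eta,0),\qquad (0,\tau),
\]
so that $e^{i\theta}=\eta\tau$. On $\Gamma$, equation (\ref{angle}) reads $d\theta=|z_1|^2\,d\arg z_1$. So $\Gamma$ is a simple star-shaped plane curve traversed counterclockwise, and both $z_1$ and $\eta$ have winding number one. At signed distance $t$ from $\Gamma$ we have $z_2=t\tau+O(t^2)$. The winding number of $z_2$ on nearby parallel curves is therefore
\[
\deg\tau=\deg(\theta|_\Gamma)-1 .
\]

If $Z$ had two components, this number would be zero for each. Apply Lemma \ref{Liouville} to $u=z_2$ on one of the two annuli of $\Sigma\setminus Z$. It shows that this annulus lies in a real hyperplane. By analyticity so does $\Sigma$, which is impossible. Hence $Z=\Gamma$, $\deg(\theta|_\Gamma)=2$, and $\deg\tau=1$.
\end{proof}

\begin{prop}\label{lines}
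Suppose that $\Sigma$ is symmetric with respect to both coordinate axes of $\C^2$ and meets one of them. Then $\Sigma$ is invariant under a circle subgroup of $SU(2)$.
\end{prop}

\begin{proof}
We may assume that $Z_2=\Sigma\cap\{z_2=0\}$ is nonempty. The set $Z_1=\Sigma\cap\{z_1=0\}$ is either empty or described by Lemma \ref{mirror} with the coordinates exchanged. It is disjoint from $Z_2$ because $0\notin\Sigma$. So $u=z_1\bar z_2$ vanishes on one or two disjoint noncontractible simple closed curves, and $du\ne0$ along them. These curves cut the torus into annuli.

Let $\Omega$ be an annulus adjacent to $Z_2$. By Lemma \ref{mirror}, the winding number of $u$ along its core is $1-1=0$. The real and imaginary parts of $u$ are of the form $Q_A$ with $\operatorname{tr}A=0$, so $\cL u=-2u$ by (\ref{eigen}). Lemma \ref{Liouville} gives a constant $\xi_0$ such that
\[
\operatorname{Im}\big(e^{-i\xi_0}z_1\bar z_2\big)=0
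\]
on $\Omega$, and hence on $\Sigma$ by analyticity. The left-hand side is $Q_A$ for a nonzero trace-free Hermitian matrix $A$. By (\ref{moment}), the circle $\{e^{itA}\}\subset SU(2)$ preserves $\Sigma$.
\end{proof}

\begin{rmk}
The hypothesis of Proposition \ref{lines} holds whenever each of the two axes contains an arc of $\Sigma$. Indeed, along an arc in an axis, the Lagrangian tangent planes are invariant under the reflection $\sigma$ in that axis. Lemma \ref{Cauchy} and analyticity then give $\sigma\Sigma=\Sigma$.
\end{rmk}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cJ$ be the set of orthogonal complex structures for which $F$ is Lagrangian. It contains $J$, and by Lemma \ref{commute} its elements commute. The operators $-J'J''$ with $J',J''\in\cJ$ are therefore commuting orthogonal involutions. They commute with $J$ and preserve every tangent space.

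Let $V_1,\dots,V_k$ be their joint eigenspaces. These are mutually orthogonal complex subspaces, and every tangent space is the sum of its intersections with them. Lemma \ref{split} gives the product decomposition and the properties of the factors. Note also that every $J'\in\cJ$ equals $\pm J$ on each $V_j$.

Let $R$ be the linear part of a symmetry. Lemma \ref{second}, applied to the symmetry and to its inverse, gives $R^{-1}\cJ R=\cJ$. So conjugation by $R$ permutes the operators $-J'J''$, and $R$ permutes their joint eigenspaces. Finally, $R^{-1}JR\in\cJ$ equals $\pm J$ on $V_j$. This means that $R|_{V_j}$ is complex linear or antilinear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
If $k=1$ in Theorem \ref{A}, every symmetry is holomorphic or antiholomorphic. So the hypothesis forces $k\ge2$. For $n=2$ the two factors are closed self-shrinking curves, that is, Abresch-Langer curves.

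Holomorphic and antiholomorphic isometries of $\C^2$ both preserve the orientation of $\R^4$, so an orientation-reversing symmetry is of neither kind. Conversely, an Abresch-Langer curve has an axis of symmetry. Reflecting one factor of a product in this axis gives an orientation-reversing symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
After a unitary transformation, $\nu=\partial/\partial x_1$. We claim that $F^*(dx_1\wedge dy_1)=0$ on some nonempty open set.

In case (a), Lemma \ref{second} shows that $F|_U$ annihilates $-dx_1\wedge dy_1+\sum_{j\ge2}dx_j\wedge dy_j$. It also annihilates $\sum_{j\geq1}dx_j\wedge dy_j$, and the claim follows by subtraction.

In case (b), take $S$ small and connected. The function $x_1$ is constant on $S$. So is $y_1$, because $J\nu$ is normal along $S$. Thus $F|_S=(a,G)$, where $a\in\C$ is constant and $G:S\to\C^{n-1}$ is Lagrangian. The tangent space of $F$ along $S$ is $\R\nu\oplus dG(TS)$, so $\theta|_S$ is the Lagrangian angle of $G$ up to a constant. Restricting (\ref{angle}) to $S$ shows that $G$ is a self-shrinker. Let $\gamma$ be the self-shrinking plane curve through $a$ with tangent $\nu$. The self-shrinker $\gamma\times G(S)$ contains $F(S)$ and has the same tangent spaces as $F$ along it. By Lemma \ref{Cauchy} the two agree near $S$, which proves the claim.

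By analyticity, $F^*(dx_1\wedge dy_1)=0$ on all of $M$. Hence $F$ is Lagrangian for the complex structure $J_\nu$ that equals $-J$ on $\C\nu$ and $J$ on $(\C\nu)^\perp$. The involution $-JJ_\nu$ then preserves all tangent spaces, and Lemma \ref{split} gives $F(M)=\Gamma\times L$. If $M$ is closed, so is $\Gamma$.

Now let $M$ be closed. The line $\C\nu$ is an eigenspace of $-JJ_\nu$ with $J_\nu\in\cJ$, so it is one of the spaces $V_j$ in the proof of Theorem \ref{A}. If the normals span a complex subspace of dimension at least $n-1$, then at least $n-1$ of the $V_j$ are lines, and hence all of them are. Every factor is then an Abresch-Langer curve. If $F$ is embedded, every factor is the unit circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In case (i), Theorem \ref{A} shows that $\Sigma$ is a product of two embedded Abresch-Langer curves, that is, of two unit circles.

The symmetries of $\Sigma$ are linear, as noted in Section 2, so they form a compact subgroup of $O(4)$. In case (ii) this group contains a circle. By Theorem \ref{A}, each element $R$ of the circle has $R^{-1}JR=\pm J$ on every $V_j$. By continuity all the signs are positive, so the circle lies in $U(2)$. Proposition \ref{circle} now applies.

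In case (iii) the two lines pass through the origin, since the reflections in them are linear. After a unitary transformation they are the coordinate axes. Proposition \ref{lines} provides a circle of unitary symmetries, and Proposition \ref{circle} completes the proof.
\end{proof}

\end{document}
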